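\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\height}{height}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{A short proof of the regularity bound for binomial edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kiani and Saeedi Madani, conjectured by Matsuda and Murai, that the binomial edge ideal of an $n$-vertex graph other than the path has regularity at most $n-1$. The proof applies Hochster's formula to one initial ideal. It treats all graphs at once and assumes no earlier result on binomial edge ideals.
\end{abstract}

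\maketitle

\section{Introduction}\label{Introduction}

\noindent Fix a field $K$, put $S=K[x_1,\ldots,x_n,y_1,\ldots,y_n]$, and write $f_{ij}=x_iy_j-x_jy_i$. To a simple graph $G$ on $[n]$, Herzog et al.\ \cite{HHHKR} and Ohtani \cite{O} attached the \textbf{binomial edge ideal}
\[
J_G=(f_{ij}~:~\{i,j\}\in E(G)).
\]
Much work has gone into bounding its \textbf{Castelnuovo-Mumford regularity}
\[
\reg(J_G)=\max\{j-i~:~\beta_{i,j}(J_G)\neq 0\}
\]
in terms of $G$; see the survey \cite{JK}.

Matsuda and Murai \cite{MM} showed that $\reg(J_G)\leq n$, and conjectured that only the path $P_n$ attains this bound. After the cases of cycles \cite{ZZ} and block graphs \cite{EZ}, the conjecture was settled by Kiani and Saeedi Madani.

\begin{Theorem}\label{KSM}
\cite{KS} If $G$ has $n$ vertices and is not a path, then $\reg(J_G)\leq n-1$.
\end{Theorem}

Their proof depends on the bound of \cite{MM} and on the description of the colon ideals $J_{G\setminus e}:f_e$ by Mohammadi and Sharifan \cite{MSh}. Graphs with a simplicial vertex are treated by an induction with two cases, and the remaining graphs by analyzing a counterexample which is minimal for two parameters.

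Ene, Rinaldo and Terai \cite{ERT} used the same scheme to get $\reg(J_G)\leq n-\omega+2$ for connected graphs with clique number $\omega$. Another inductive scheme starts from the determinantal ideals of complete graphs and compares $G$ with three auxiliary graphs through an exact sequence of Ohtani. In this way, $\reg(J_G)-1$ was bounded by the number of maximal cliques in \cite{RSK}, and by $\height(J_G)$ in \cite{L}. That scheme can be adapted to Theorem~\ref{KSM} too, although none of these three bounds implies it, as the cycles of length at least four show.

Here we prove Theorem~\ref{KSM} directly, with no induction over graphs and no division into cases. The closest earlier work is that of Conca, De Negri and Gorla \cite{CDG}. They found that the multigraded generic initial ideal of $J_G$ is generated by monomials attached to the paths of $G$, and recovered $\reg(J_G)\leq n$ from their theory of Cartwright-Sturmfels ideals. Our observation is that, in Hochster's formula for the regularity of this ideal, one needs at most one of the two variables of each vertex. Regularity $n$ then forces a minimal generator of degree $n$, which is an induced path through all the vertices.

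Section~\ref{Preliminaries} states the two textbook results that we use and fixes the coordinates.

Section~\ref{Main} computes the initial ideal by a short count and then proves the theorem. The bound of Matsuda and Murai comes out of the same argument.

\section{Preliminaries}\label{Preliminaries}

\noindent A \textbf{path in} $G$ is a sequence $P:v_0,v_1,\ldots,v_s$ of distinct vertices, with $s\geq 1$, in which consecutive vertices are adjacent. The subgraph induced on $W\subseteq [n]$ is written $G_W$.

Let $J$ be a graded ideal of a polynomial ring with a monomial order. Then the monomials outside $\ini(J)$ form a basis of the quotient by $J$, and $\reg(J)\leq \reg(\ini(J))$; see \cite[Section~2.2 and Theorem~3.3.4]{HH}.

Let $M$ be a nonzero proper squarefree monomial ideal. The faces of its \textbf{Stanley-Reisner complex} $\Delta$ are the sets of variables whose product is not in $M$. For a set $U$ of variables, put $\Delta_U=\{F\in\Delta : F\subseteq U\}$. Hochster's formula \cite[Theorem~8.1.1]{HH} gives
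\begin{equation}\label{Hochster}
\reg(M)=\max\{r~:~\widetilde{H}_{r-2}(\Delta_U;K)\neq 0\text{ for some }U\}.
\end{equation}

Extending the field does not affect Betti numbers, so we may assume that $K$ contains distinct elements $c_1,\ldots,c_n$. As in \cite{CDG}, we change coordinates by putting $z_i=y_i-c_ix_i$. From now on, monomials of $S$ are monomials in the $x_i$ and $z_i$, ordered lexicographically with $x_1>\cdots>x_n>z_1>\cdots>z_n$. For all $i\neq j$, we have
\[
f_{ij}=(c_j-c_i)x_ix_j+x_iz_j-x_jz_i,\qquad\text{so}\qquad \ini(f_{ij})=x_ix_j.
\]
We give $x_i$, $y_i$ and $z_i$ the $i$-th unit vector of $\mathbb{N}^n$ as multidegree; the ideal $J_G$ is homogeneous for this grading. Finally, for a path $P:v_0,\ldots,v_s$ in $G$, we put
\[
u_P=x_{v_0}\,z_{v_1}\cdots z_{v_{s-1}}\,x_{v_s},
\]
and we let $M_G$ be the ideal generated by all the monomials $u_P$.

\section{The conjecture of Matsuda and Murai}\label{Main}

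\noindent We begin with the initial ideal. The next statement, and the first paragraph of its proof, are due to Conca, De Negri and Gorla \cite[Theorem~2.1]{CDG}; see also \cite{CDW} for a generalization. We replace their computation of $S$-pairs by a dimension count.

\begin{Proposition}\label{initial}
For every graph $G$ on $[n]$, we have $\ini(J_G)=M_G$.
\end{Proposition}

\begin{proof}
The identities $x_kf_{ij}=x_jf_{ik}+x_if_{kj}$ and $y_kf_{ij}=y_jf_{ik}+y_if_{kj}$ show that $z_kf_{ij}\in(f_{ik},f_{kj})$. Applying this at the successive inner vertices of a path $P:v_0,\ldots,v_s$, we get $z_{v_1}\cdots z_{v_{s-1}}f_{v_0v_s}\in J_G$. The initial monomial of this element is $u_P$. Hence $M_G\subseteq \ini(J_G)$.

Now fix $a\in\mathbb{N}^n$, and let $W=\{v:a_v>0\}$. Let $C_1,\ldots,C_m$ be the connected components of $G_W$, and put $d_k=\sum_{v\in C_k}a_v$ and $N=\prod_{k}(d_k+1)$.

Let $u=\prod_v x_v^{b_v}z_v^{a_v-b_v}$ be a monomial of multidegree $a$ outside $M_G$. Each $C_k$ has at most one vertex with $b_v>0$, because a shortest path $P$ in $C_k$ joining two such vertices would give $u_P\mid u$. This leaves $1+d_k$ choices for $(b_v)_{v\in C_k}$, so $\dim_K(S/M_G)_a\leq N$.

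On the other hand, take new variables $p_k,q_k$, and substitute $(p_k,q_k)$ for $(x_v,y_v)$ if $v\in C_k$, and $(0,0)$ if $v\notin W$. This kills $J_G$, and the image of $S_a$ contains the $N$ monomials $\prod_k p_k^{e_k}q_k^{d_k-e_k}$ with $0\leq e_k\leq d_k$. Therefore
\[
N\leq \dim_K(S/J_G)_a=\dim_K(S/\ini(J_G))_a\leq \dim_K(S/M_G)_a\leq N,
\]
and the inclusion $M_G\subseteq \ini(J_G)$ is an equality in every multidegree.
\end{proof}

For example, the path $1,2,3$ has $M_G=(x_1x_2,\,x_2x_3,\,x_1z_2x_3)$. Adding the edge $\{1,3\}$ replaces the cubic generator by $x_1x_3$.

The following lemma brings the number of variables that matter down from $2n$ to $n$. Its topological step is the familiar deletion of a dominated vertex; see \cite{BM,CY}.

\begin{Lemma}\label{deletion}
Let $\Delta$ be the Stanley-Reisner complex of $M_G$, and let $U$ be a set of variables containing both $x_v$ and $z_v$. Then $\Delta_U$ and $\Delta_{U\setminus\{x_v\}}$ have the same reduced homology.
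\end{Lemma}

\begin{proof}
If a face $F$ contains $x_v$, then $F\cup\{z_v\}$ is a face. Otherwise $F\cup\{z_v\}$ contains the variables of some $u_P$, where $v$ is an inner vertex of $P$. Stopping $P$ at $v$ then gives a path $Q$ such that all variables of $u_Q$ lie in $F$, which is impossible.

So the link of $x_v$ in $\Delta_U$ is a cone with apex $z_v$. Now $\Delta_U$ is the union of $\Delta_{U\setminus\{x_v\}}$ and the star of $x_v$, and these two meet in the link. As the star and the link are both cones, the Mayer-Vietoris sequence gives the result.
\end{proof}

We can now prove Theorem~\ref{KSM} together with the bound of Matsuda and Murai.

\begin{Theorem}\label{main}
Let $G$ be a graph on $[n]$. Then $\reg(J_G)\leq n$, and $\reg(J_G)\leq n-1$ unless $G$ is a path.
\end{Theorem}

\begin{proof}
We may assume that $J_G\neq 0$. Put $r=\reg(M_G)\geq 2$, so that $\reg(J_G)\leq r$ by Proposition~\ref{initial}. By \eqref{Hochster}, there is a set $U$ such that $\Delta_U$ has a reduced $(r-2)$-cycle $\gamma$ which is not a boundary in $\Delta_U$. Choose $U$ as small as possible. By Lemma~\ref{deletion}, it contains at most one of $x_v,z_v$ for each $v$, so $|U|\leq n$. The full simplex on $U$ is acyclic, so there $\gamma$ is the boundary of a nonzero $(r-1)$-chain, and hence $|U|\geq r$. Thus
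\[
\reg(J_G)\leq r\leq |U|\leq n.
\]

Suppose that $\reg(J_G)=n$. Then $r=|U|=n$, so $\gamma$ is a nonzero multiple of the boundary of the simplex $U$ itself. Hence every proper subset of $U$ is a face of $\Delta$, while $U$ is not, since $\gamma$ is not a boundary in $\Delta_U$. The product of the variables in $U$ is therefore a minimal generator $u_P$ of $M_G$. It has degree $n$, so $P$ passes through every vertex of $G$. An edge of $G$ not on $P$ would shorten $P$ to a path $Q$ with the same ends, and $u_Q$ would properly divide $u_P$. So there is no such edge, and $G$ is the path $P$.
\end{proof}

\end{document}
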